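\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\mP}{\mathcal P}
\newcommand{\mO}{\mathcal O}
\newcommand{\mE}{\mathcal E}
\newcommand{\mL}{\mathcal L}
\newcommand{\tH}{\widetilde H}
\newcommand{\tG}{\widetilde G}

\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\rinv}{rinv}
\DeclareMathOperator{\cinv}{cinv}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}

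\numberwithin{equation}{section}

\begin{document}

\title{On Macdonald positivity and $q,t$-symmetry for arbitrary diagrams via pairs of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1995, Garsia and Haiman postulated an extension of the modified Macdonald polynomials from partitions to diagrams, subject to a $q,t$-symmetry and a recursion. We attach a symmetric function $\tG_\delta(X;q,t)$ to every finite diagram $\delta\subset\zz\times\zz$. It is Schur positive, it is the modified Macdonald polynomial when $\delta$ is a partition, and conjugating $\delta$ exchanges $q$ and $t$. This answers a question of Roberts. We prove that the Garsia--Haiman recursion holds for every diagram up to $(1-q)(1-t)$ times a Schur positive function. The error vanishes for partitions, for ribbons, and for skew shapes whose rows or whose columns have at most two cells. We then show that some error is unavoidable: no family that satisfies the postulates on all skew shapes is Schur positive on all diagrams. One of our tools is an elementary and sharp lower bound for the covariance of the two gradings. We also give a combinatorial formula for ribbons, and the hook Schur coefficients for all skew shapes.
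\end{abstract}

\section{Introduction}\label{intro}

Adriano Garsia and Mark Haiman asked in \cite{GH95} whether the modified Macdonald polynomials $\tH_\mu(X;q,t)$ belong to a larger family $G_\delta(X;q,t)$, indexed by diagrams, in which the Pieri rule has monomial coefficients. To state their requirements, let $\partial$ denote differentiation in the power sum $p_1$. Given a total order on the cells of $\delta$, let $r(s)$ and $c(s)$ count the cells that precede $s$ in its row and in its column, respectively. We use the postulates in the following form.
\begin{enumerate}
\item[(G1)] If $\mu$ is a partition, then $G_\mu=\tH_\mu$.
\item[(G2)] Permuting the rows or the columns of $\delta$ does not change $G_\delta$.
\item[(G3)] If $\delta'$ is the conjugate of $\delta$, then $G_{\delta'}(X;q,t)=G_\delta(X;t,q)$.
\item[(G4)] If $\gamma$ and $\delta$ share no row and no column, then $G_{\gamma\cup\delta}=G_\gamma G_\delta$.
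\item[(G5)] If $\delta$ is a skew shape, with its cells in row reading order or in the reverse of that order, then
\[
\partial G_\delta=\sum_{s\in\delta}q^{r(s)}t^{c(s)}\,G_{\delta\setminus s}.
\]
\end{enumerate}
The diagram $\delta\setminus s$ need not be a rearrangement of a skew shape, so we ask for a family defined on all diagrams. Garsia and Haiman used the postulates as a heuristic in \cite{GH95,GH98}, and Jason Bandlow studied them further in \cite{Bandlow}.

For partitions, Haiman proved that $\tH_\mu$ is Schur positive in \cite{Haiman}, and Haglund, Haiman, and Loehr expressed $\tH_\mu$ through the statistics $\inv$ and $\maj$ in \cite{HHL}. Austin Roberts used the same statistics in \cite{Roberts} to define a Schur positive function $\tH_\delta$ for every diagram, and he found its Schur expansion at $q=0$. He observed that $\tH_\delta$ violates (G3) already for $\delta=\{(0,0),(1,1)\}$. He singled out the recovery of this symmetry as an important open problem, and suggested that $\maj$ might have to be changed.

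We take a different route to a definition. The functions on the standard fillings of $\delta$ form a regular representation of the symmetric group. The rows of $\delta$ give this representation one filtration and the columns give it another. Our function $\tG_\delta(X;q,t)$, introduced in Definition~\ref{def G}, records the relative position of the two. The main theorem is as follows.

\begin{thm}\label{main}
For every diagram $\delta$ with $n$ cells,
\[
\tG_\delta(X;q,t)=\sum_{\lambda\vdash n}K_{\lambda\delta}(q,t)\,s_\lambda,
\]
where $K_{\lambda\delta}(q,t)\in\mathbb N[q,t]$ and $K_{\lambda\delta}(1,1)=|\SYT(\lambda)|$. The family $\tG$ satisfies \textup{(G1)--(G4)}. It satisfies \textup{(G5)} whenever $\delta$ is a partition, a ribbon, a skew shape with at most two cells in each column, or a skew shape with at most two cells in each row.
\end{thm}

The next theorem says what remains of (G5) in general, and shows that (G5) cannot be had in full together with positivity.

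\begin{thm}\label{recursion}
\begin{enumerate}
\item For every diagram $\delta$ and every total order on its cells, there is a Schur positive function $\Delta(X;q,t)$ such that
\begin{equation}\label{defect}
\sum_{s\in\delta}q^{r(s)}t^{c(s)}\,\tG_{\delta\setminus s}-\partial\tG_\delta=(1-q)(1-t)\,\Delta .
\end{equation}
\item Let $G$ be any family satisfying \textup{(G1)--(G3)} and \textup{(G5)}, and let $\varepsilon$ be the $3\times3$ square with its diagonal removed. Then the coefficient of $s_{(5,1)}$ in $G_\varepsilon$ is $3q+3t-1$. In particular, no Schur positive family satisfies \textup{(G1)--(G5)}.
\end{enumerate}
\end{thm}

The size of $\Delta$ is controlled by a single number. Read the Hilbert series $\langle\tG_\delta,h_1^n\rangle/n!$ as the probability generating function of a pair of random variables, and let $\cov(\delta)$ be their covariance. Let $\kappa(\delta)$ be the number of ways to choose two rows and two columns so that at least three of the four resulting cells lie in $\delta$.

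\begin{thm}\label{covariance}
Every diagram satisfies $\cov(\delta)\geq-\kappa(\delta)/12$. Equality holds for the shapes listed in the last sentence of Theorem~\ref{main}.
\end{thm}

For ribbons, this bound leads to a formula of the kind Roberts suggested: one keeps $\inv$ and replaces $\maj$ by the number of inversions within columns. We do not obtain a combinatorial formula for general $\delta$. Nor do we settle the conjectures of \cite{Assaf} and \cite{Roberts} on the components of Assaf's graphs.

Several of our ideas have earlier sources. Filtering the functions on an orbit by degree is the method of \cite{GP} and \cite{GH96}, and a pair of filtrations attached to a partition appears in \cite{Ginzburg}. A related description of $\tH_\mu$, by the fusion products of \cite{FL}, is given in \cite{KM}. Theorem~\ref{covariance} is an elementary relative of the second Chern class inequality of \cite{EF} and of the freeness criterion of \cite{Yoshinaga}. The partition cases of Theorem~\ref{main} rest on \cite{Haiman} and on a recent theorem of Guo, Kang, Su, and Xiong in \cite{GKSX}. Partitions with one cell removed were studied by different means in \cite{BBGHT}.

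Section~\ref{prelim} collects the background. In Section~\ref{construction} we define $\tG_\delta$, prove the three theorems, and pose two questions. Section~\ref{applications} contains the formula for ribbons and the hook coefficients.

\section{Preliminaries}\label{prelim}

\subsection{Diagrams and Fillings}

A \emph{diagram} is a finite subset of $\zz\times\zz$, and the cell $(j,i)$ lies in column $j$ and row $i$. Partitions are drawn in French notation with corner cell $(0,0)$. Two diagrams are \emph{equivalent} if they differ by permutations of rows and of columns. The \emph{row reading order} lists the rows from top to bottom, each from left to right.

A \emph{skew shape} is a diagram that is convex for the componentwise order on $\zz\times\zz$. A \emph{ribbon} is a skew shape with no $2\times 2$ block; it need not be connected. A \emph{window} of $\delta$ is a set $\delta\cap(J\times I)$, where $J$ is a pair of columns and $I$ is a pair of rows. If a window of a skew shape contains its southwest and northeast cells, then it has all four cells.

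A \emph{filling} is a map $T\colon\delta\to\zz_{>0}$, and $X^T$ is the product of the variables indexed by its entries. A filling is \emph{standard} if it is a bijection onto $[n]$, and $\SF(\delta)$ is the set of standard fillings. We write $\rinv(T)$ for the number of pairs of cells in a common row whose left entry is strictly larger. We write $\cinv(T)$ for the number of pairs in a common column whose upper entry is strictly larger.

\subsection{Symmetric Functions}

We follow \cite{Macdonald}, and write $\ch$ for the Frobenius characteristic. Under $\ch$, restriction from $S_n$ to $S_{n-1}$ becomes $\partial$. The dimension of the invariants of a module $V$ under a Young subgroup $S_\gamma$ is $\langle\ch V,h_\gamma\rangle$. A function is \emph{Schur positive} if its Schur coefficients lie in $\mathbb N[q,t]$.

We need two identities of Macdonald. Let $B_\mu=\sum_{(j,i)\in\mu}q^jt^i$. Then
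\begin{equation}\label{hooks}
\langle\tH_\mu,e_kh_{n-k}\rangle=e_k[B_\mu],
\end{equation}
where $e_k$ is evaluated at the monomials of $B_\mu$. The second is the Pieri rule, in the form \cite[(I.13), (I.14)]{BBGHT}. It states that $\partial\tH_\mu=\sum_\nu c_{\mu\nu}\tH_\nu$, where $\nu$ is obtained by removing a corner from $\mu$ and
\begin{equation}\label{pieri}
c_{\mu\nu}=\prod_{s\in R}\frac{t^{l(s)}-q^{a(s)+1}}{t^{l(s)}-q^{a(s)}}\;
\prod_{s\in C}\frac{q^{a(s)}-t^{l(s)+1}}{q^{a(s)}-t^{l(s)}}.
\end{equation}
Here $R$ and $C$ are the other cells in the row and in the column of the removed corner, and $a(s)$ and $l(s)$ are the arm and leg in $\mu$.

\subsection{Pairs of Filtrations}

A \emph{filtration} of a finite dimensional complex $S_n$-module $V$ is a chain of submodules $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with union $V$. Given two filtrations $F$ and $F'$, choose a submodule $V_{d,e}$ complementary to $F_{d-1}\cap F'_e+F_d\cap F'_{e-1}$ in $F_d\cap F'_e$. It is standard that $V=\bigoplus V_{d,e}$, that $F_d$ is the sum of the pieces with first index at most $d$, and that $F'_e$ is the sum of those with second index at most $e$. We set
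\[
\chi(F,F')=\sum_{d,e}q^dt^e\ch V_{d,e},\qquad
\langle F,F'\rangle=\sum_{d,e}de\dim V_{d,e}.
\]
The decomposition gives
\begin{align}
\sum_{d,e\geq0}q^dt^e\ch(F_d\cap F'_e)&=\frac{\chi(F,F')}{(1-q)(1-t)},\label{intersections}\\
\sum_{d,e\geq0}\dim V/(F_d+F'_e)&=\langle F,F'\rangle.\label{quotients}
\end{align}
For a composition $\gamma$ of $n$, we write $\langle F,F'\rangle_\gamma$ for the same number computed in the $S_\gamma$-invariants of $V$.

The following classical facts describe a single row. Part 1 is a special case of \cite{GP}. Part 2 is the vanishing property of double Schubert polynomials; see \cite{Manivel}.

\begin{lem}\label{one row}
Let $\alpha_1,\ldots,\alpha_m$ be distinct complex numbers. For a permutation of $[m]$, let $x_k=\alpha_j$ if $k$ stands in position $j$. Filter the functions on permutations by their degree as polynomials in $x_1,\ldots,x_m$.
\begin{enumerate}
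\item The associated graded module is the coinvariant algebra. Its graded Frobenius characteristic is $\tH_{(m)}=\sum_wq^{\inv(w)}X^w$, summed over all words of length $m$, and its Hilbert series is $[m]_q!$.
\item View the $S_\gamma$-invariant functions as functions on the words of content $\gamma$. For each such word $w$, there is an invariant function of degree at most $\inv(w)$ that is nonzero at $w$ and vanishes at all lexicographically smaller words.
\end{enumerate}
\end{lem}

\subsection{The Procesi Bundle}

Let $\Hilb_n$ be the Hilbert scheme of ideals $I\subset\cc[x,y]$ of colength $n$, and let $\mO(1)$ be the line bundle with fibers $\bigwedge^n\cc[x,y]/I$. We give $x$ weight $q$ and $y$ weight $t$. For a partition $\mu$, let $I_\mu$ be spanned by the monomials $x^jy^i$ with $(j,i)\notin\mu$.

\begin{thm}[\cite{Haiman}]\label{procesi}
There is a vector bundle $\mP$ of rank $n!$ on $\Hilb_n$, equivariant for $S_n$ and the torus, with the following properties.
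\begin{enumerate}
\item It is a quotient of $\mO\otimes\cc[x_1,y_1,\ldots,x_n,y_n]$. Over a set of $n$ distinct points, the quotient map is evaluation at the $n!$ orderings of the set.
\item Its fiber at $I_\mu$ has bigraded Frobenius characteristic $\tH_\mu$.
\item As vector bundles, $\mP^\vee\cong\mP\otimes\mO(-1)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{GKSX}]\label{regular}
Choose $k$ corners of $\mu\vdash n+1$, and let $\pp^{k-1}$ be the space of lines in the span of their monomials. Let $f\colon\pp^{k-1}\to\Hilb_n$ send a line $L$ to $I_\mu+L$. Then $f^*\mP$ is $0$-regular. That is, $H^i(\pp^{k-1},f^*\mP(m))=0$ whenever $i\geq1$ and $m\geq-i$.
\end{thm}

\section{The polynomials $\tG_\delta$}\label{construction}

\subsection{The row and column filtrations}

Fix complex numbers $\alpha_j$ and $\beta_i$, for $i,j\in\zz$, that are algebraically independent over $\mathbb Q$. Let $V_\delta$ be the space of functions $\SF(\delta)\to\cc$. The group $S_n$ acts by permuting entries, and $V_\delta$ is its regular representation. Define $x_k,y_k\in V_\delta$ by
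\[
x_k(T)=\alpha_j,\qquad y_k(T)=\beta_i,\qquad\text{where }T(j,i)=k.
\]

\begin{dfn}\label{def G}
Let $F_d=F_d(\delta)$ be the space of functions on $\SF(\delta)$ given by polynomials in $x_1,y_1,\ldots,x_n,y_n$ of degree at most $d$ in the $x$ variables, with no condition on the $y$ variables. Define $F'_e=F'_e(\delta)$ in the same way, with $x$ and $y$ exchanged. Then
\[
\tG_\delta(X;q,t):=\chi(F,F').
\]
\end{dfn}

The multiplicities in $F_d\cap F'_e$ are determined by ranks of matrices over $\mathbb Q(\alpha,\beta)$, so $\tG_\delta$ does not depend on the choice of the parameters.

Polynomials in $y$ give exactly the functions that depend only on which entries lie in which row. Sorting fillings by this information writes $V_\delta$ as a direct sum of tensor products, with one factor for each row. On each summand, $F$ is the tensor product of the filtrations in Lemma~\ref{one row}. So if the rows of $\delta$ have $m_1,m_2,\ldots$ cells, then
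\begin{equation}\label{marginal}
\tG_\delta(X;q,1)=\prod_i\tH_{(m_i)}.
\end{equation}
The same statements hold for $F'$ and the columns.

To compare $\tG_\delta$ with the Procesi bundle, we define a morphism
\[
\psi_\delta\colon\cc^2\setminus\{0\}\to\Hilb_n.
\]
For $z'\neq0$, it sends $(z,z')$ to the disjoint union, over the rows $i$, of the subschemes
\[
y=z'\beta_i,\qquad\prod_{j:\,(j,i)\in\delta}(x-z\alpha_j)=0.
\]
For $z\neq0$ we use the columns in the same way. When $zz'\neq0$, both rules give the $n$ distinct points $(z\alpha_j,z'\beta_i)$. We give $z$ weight $q$ and $z'$ weight $t$.

\begin{lem}\label{rees}
Let $N$ be a bigraded free $\cc[z,z']$-module with an $S_n$-action whose restriction to $\cc^2\setminus\{0\}$ is equivariantly isomorphic to $\psi_\delta^*\mP$. Then $N/(z,z')N$ has characteristic $\tG_\delta$.
\end{lem}

\begin{proof}
Over $zz'\neq0$, the sections of $\psi_\delta^*\mP$ are $V_\delta[z^{\pm1},z'^{\pm1}]$, and a polynomial $p$ gives the section $p(zx,z'y)$. The bundle $\mP$ is locally free and generated by polynomials. So the sections over $z'\neq0$ form the submodule $\bigoplus_{d\geq0,\,e\in\zz}z^dz'^eF_d$, and likewise over $z\neq0$. A free module is the intersection of these two localizations. Thus
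\[
N=\bigoplus_{d,e\geq0}z^dz'^e\,(F_d\cap F'_e),
\]
and the claim follows from \eqref{intersections}.
\end{proof}

For a partition $\mu$, let $A$ be the affine space with a coordinate $\xi_j$ of weight $q$ for each column of $\mu$ and a coordinate $\eta_i$ of weight $t$ for each row. Set
\[
N_{j,i}=\prod_{0\leq j'<j}(x-\xi_{j'})\prod_{0\leq i'<i}(y-\eta_{i'}),\qquad 0\leq j\leq\mu_1,\quad 0\leq i\leq\mu'_1,
\]
and let $R_\mu$ be the quotient of $\cc[A][x,y]$ by the $N_{j,i}$ with $(j,i)\notin\mu$. The rules
\begin{equation}\label{newton}
xN_{j,i}=N_{j+1,i}+\xi_jN_{j,i},\qquad yN_{j,i}=N_{j,i+1}+\eta_iN_{j,i}
\end{equation}
show that the $N_{j,i}$ with $(j,i)\in\mu$ span $R_\mu$ over $\cc[A]$. They are independent, since their values at the points $(\xi_j,\eta_i)$ with $(j,i)\in\mu$ form a triangular matrix. So $R_\mu$ is a flat family. Its general member is that set of points, and its member at $0\in A$ is $I_\mu$.

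\begin{prop}\label{first}
The function $\tG_\delta$ is Schur positive, and $\tG_\delta(X;1,1)=h_1^n$. The family $\tG$ satisfies \textup{(G1)--(G4)}.
\end{prop}

\begin{proof}
The first two claims hold because the $V_{d,e}$ are $S_n$-modules whose sum is the regular representation. Permuting rows or columns only renames parameters, and conjugation exchanges $F$ with $F'$. This gives (G2) and (G3).

In (G4), the module $V_{\gamma\cup\delta}$ is induced from $V_\gamma\otimes V_\delta$. By their descriptions through rows and columns, both filtrations are induced from tensor product filtrations. So the characteristics multiply.

For (G1), restrict $R_\mu$ along the map $\iota\colon\cc^2\to A$ given by $\xi_j=z\alpha_j$ and $\eta_i=z'\beta_i$. This extends $\psi_\mu$ to $\cc^2$, with value $I_\mu$ at the origin. Now apply Lemma~\ref{rees} and Theorem~\ref{procesi}.
\end{proof}

\subsection{Two inequalities}

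\begin{proof}[{\bf Proof of Theorem~\ref{recursion}, Part 1}]
For $s\in\delta$, let $U_s\subset V_\delta$ consist of the functions that vanish whenever the entry $n$ lies in a cell preceding $s$. These spaces form a decreasing chain of $S_{n-1}$-modules. Restriction to the fillings with $T(s)=n$ identifies the successive quotients with the modules $V_{\delta\setminus s}$. We claim that
\begin{equation}\label{image}
\text{the image of }F_d(\delta)\cap U_s\text{ in }V_{\delta\setminus s}\text{ is }F_{d-r(s)}(\delta\setminus s).
\end{equation}

Take a polynomial that represents an element of $F_{d-r(s)}(\delta\setminus s)$. Multiply it by the polynomial in $y_n$ that is $1$ on the row of $s$ and $0$ on the other rows. Multiply further by $x_n-\alpha_j$ for each cell $(j,i)$ that precedes $s$ in its row. The product lies in $F_d(\delta)\cap U_s$ and restricts to a nonzero multiple of the given element. This proves one inclusion in \eqref{image}.

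For the other, we count dimensions. The Hilbert series of the graded module of $F(\delta)$ is $H_\delta=n!\prod_i[m_i]_q!/m_i!$. The sum of $q^{r(s)}H_{\delta\setminus s}$ over the cells of row $i$ is $(m_i/n)H_\delta$, so the sum over all cells is $H_\delta$. Hence $\sum_s\dim F_{d-r(s)}(\delta\setminus s)=\dim F_d(\delta)$, and \eqref{image} follows. The same argument applies to $F'$ and $c(s)$.

The image of $F_d\cap F'_e\cap U_s$ therefore lies in $F_{d-r(s)}(\delta\setminus s)\cap F'_{e-c(s)}(\delta\setminus s)$. So
\[
\sum_s\ch\bigl(F_{d-r(s)}(\delta\setminus s)\cap F'_{e-c(s)}(\delta\setminus s)\bigr)-\partial\ch\bigl(F_d(\delta)\cap F'_e(\delta)\bigr)
\]
is a nonnegative sum of Schur functions. By \eqref{intersections}, it is the coefficient of $q^dt^e$ in the power series $\Delta$ defined by \eqref{defect}. By \eqref{image} and its analogue for $F'$, the left side of \eqref{defect} vanishes at $t=1$ and at $q=1$. So $\Delta$ is a polynomial.
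\end{proof}

That argument bounds the intersections $F_d\cap F'_e$ from above. We now bound them in the other direction, using only two rows and two columns at a time.

Let $J$ be a pair of columns of $\delta$. Each row that has cells in both columns gives an involution of $V_\delta$, which exchanges the entries of these two cells. These involutions commute with each other and with $S_n$. Let $F^J_d$ be the sum of the joint eigenspaces on which at most $d$ of them act by $-1$. Define $F'^I_e$ in the same way for a pair of rows $I$.

\begin{lem}\label{local bound}
For every diagram $\delta$ and every composition $\gamma$ of $|\delta|$,
\[
\langle F,F'\rangle_\gamma\geq\sum_{J,I}\langle F^J,F'^I\rangle_\gamma.
\]
\end{lem}

\begin{proof}
Every construction below commutes with $S_n$, so one may take $S_\gamma$-invariants throughout. We omit them from the notation and write $V=V_\delta$.

Replace $\alpha_j$ by $\alpha_j(z)=\alpha_jz+\alpha'_j$. For $J=\{j,j'\}$, let $z_J$ be the solution of $\alpha_j(z)=\alpha_{j'}(z)$. Choose the constants $\alpha'_j$ so that the numbers $z_J$ are distinct. Let $x_k(z)\in V[z]$ be the resulting coordinate functions, and let $M\subset V[z]$ be the $\cc[z]$-span of all $p(x(z),y)$ with $p$ a polynomial. We need two properties of $M$.

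First, for each $v\in F_d$, the module $M$ contains an element $z^dv+(\text{lower powers of }z)$. To find it, write $v=\sum_{b\leq d}p_b(x,y)$ with $p_b$ homogeneous of degree $b$ in $x$, and take $\sum_bz^{d-b}p_b(x(z),y)$.

Second, for each $J$,
\[
M\subset M^J:=\sum_d(z-z_J)^dF^J_d[z].
\]
To see this, apply $(1-\tau_1)\cdots(1-\tau_d)$ to $p(x(z),y)$, where $\tau_1,\ldots,\tau_d$ are distinct involutions attached to $J$. At a given filling, the result is the alternating sum of $p$ over the exchanges of $d$ disjoint pairs of $x$ variables, while the $y$ variables do not change. It is therefore divisible by the product of the $d$ differences, and each difference is $\pm(\alpha_j(z)-\alpha_{j'}(z))$.

Define $M'\subset M'^I\subset V[z']$ and distinct numbers $z'_I$ in the same way from the $\beta_i$. Consider
\[
Q=V[z,z']\big/\bigl(M[z']+M'[z]\bigr).
\]
By the first property, each $z^dz'^ev$ with $v\in F_d+F'_e$ is congruent in $Q$ to terms of smaller total degree. So \eqref{quotients} gives $\dim Q\leq\langle F,F'\rangle$.

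By the second property, $Q$ maps onto $Q^{J,I}=V[z,z']/(M^J[z']+M'^I[z])$. If $V=\bigoplus V^{J,I}_{d,e}$ splits the pair $F^J,F'^I$, then
\[
Q^{J,I}=\bigoplus_{d,e}V^{J,I}_{d,e}\otimes\cc[z,z']\big/\bigl((z-z_J)^d,(z'-z'_I)^e\bigr).
\]
This module has dimension $\langle F^J,F'^I\rangle$ and is supported at the point $(z_J,z'_I)$. These points are distinct, so $Q$ maps onto $\bigoplus_{J,I}Q^{J,I}$ by the Chinese remainder theorem.
\end{proof}

The terms on the right of Lemma~\ref{local bound} are easy to compute. Given $J$ and $I$, cut $\delta$ into \emph{parts} as follows:
\begin{itemize}
\item the window $\delta\cap(J\times I)$;
\item each pair of cells exchanged by an involution of $J$ in a row outside $I$;
\item each pair of cells exchanged by an involution of $I$ in a column outside $J$;
\item each remaining cell.
\end{itemize}
All the involutions preserve the set of entries in each part. On each part, they define the filtrations $F$ and $F'$ of that part, by Lemma~\ref{one row} with $m\leq 2$. As in the proof of (G4),
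\begin{equation}\label{parts}
\chi(F^J,F'^I)=\prod_{\text{parts }\rho}\tG_\rho.
\end{equation}

Define the \emph{excess} of a diagram by $\exc(\delta)=\cov(\delta)+\kappa(\delta)/12$.

\begin{lem}\label{excess}
Every diagram has $\exc(\delta)\geq0$.
\end{lem}

\begin{proof}
The mean degree of $F$ is half the number of pairs of cells in a common row. This is the sum of the mean degrees of the $F^J$, and the same holds for $F'$ and the $F'^I$. Take $\gamma=(1^n)$ in Lemma~\ref{local bound}, divide by $n!$, and subtract the product of the means. We find that $\cov(\delta)$ is at least the sum of the covariances of the pairs $F^J,F'^I$.

By \eqref{parts}, each of these is the sum of the covariances of the parts. A part with at most two cells has covariance $0$, as one of its degrees is constant. A window with three or four cells is equivalent to $(2,1)$ or $(2,2)$. By (G1), its Hilbert series is
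\[
1+2q+2t+qt\qquad\text{or}\qquad(1+q)(1+t)(1+2q+2t+qt).
\]
Both have covariance $\frac16-\frac14=-\frac1{12}$.
\end{proof}

\begin{lem}\label{size of defect}
Let $\delta$ be a skew shape with $n\geq1$ cells, in row reading order or its reverse. Then the function $\Delta$ of \eqref{defect} satisfies
\[
\frac{\langle\Delta(X;1,1),h_1^{n-1}\rangle}{n!}=\frac1n\sum_{s\in\delta}\exc(\delta\setminus s)-\exc(\delta).
\]
\end{lem}

\begin{proof}
Pass to Hilbert series in \eqref{defect}, divide by $n!$, and apply $\partial^2/\partial q\,\partial t$ at $q=t=1$. The right side gives the left side of the lemma. On the left, we have two probability distributions with equal means, so we get the difference of their covariances.

The first distribution arises by choosing $s$ uniformly and shifting the distribution of $\delta\setminus s$ by $(r(s),c(s))$. Let $\epsilon(s,s')$ be $1$ if $s'$ precedes $s$, and $-1$ otherwise. Given $s$, the mean of the first coordinate exceeds its overall mean by $\frac12\sum_{s'}\epsilon(s,s')$, summed over the other cells $s'$ in the row of $s$. The same holds for the second coordinate and the other cells $s''$ in the column of $s$. So the first distribution has covariance
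\[
\frac1n\sum_s\cov(\delta\setminus s)+\frac1{4n}\sum_{s,s',s''}\epsilon(s,s')\epsilon(s,s'').
\]

Group the triples $(s,s',s'')$ by the window that they span. A window with four cells contributes $1-1-1+1=0$. A window with three cells contains its northwest and southeast cells, and $s$ lies between them in the order, so it contributes $-1$. If $\ell$ windows have exactly three cells, the last term is therefore $-\ell/(4n)$.

On the other hand, removing a cell spoils a window counted by $\kappa$ only if that window has three cells. So $\frac1n\sum_s\kappa(\delta\setminus s)=\kappa(\delta)-3\ell/n$, and the lemma follows.
\end{proof}

\begin{prop}\label{thin}
Let $\delta$ be a ribbon, or a skew shape with at most two cells in each column, or a skew shape with at most two cells in each row. Then $\exc(\delta)=0$, and $\tG$ satisfies \textup{(G5)} at $\delta$.
\end{prop}

\begin{proof}
We first check that each $\delta\setminus s$ is equivalent to a shape of the same kind.

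Let $\delta$ be a ribbon. If $s$ is alone in its row or in its column, we delete that row or column and close the gap. Otherwise, since $\delta$ has no $2\times2$ block, the neighbors of $s$ lie only to the left and below, or only to the right and above. Then $s$ is maximal or minimal in $\delta$, and $\delta\setminus s$ is a ribbon.

If $\delta$ has at most two cells in each column, then each column of $\delta\setminus s$ lies within two consecutive rows. Sorting the nonempty columns by decreasing average height gives a skew shape. The case of rows is conjugate to this one.

By induction on $|\delta|$, all the $\delta\setminus s$ have excess $0$. Lemma~\ref{size of defect} then equates $-\exc(\delta)$ with a nonnegative number. By Lemma~\ref{excess}, both are $0$. Since $\Delta$ is Schur positive, $\Delta=0$.
\end{proof}

\subsection{Partitions with one cell removed}

The preceding induction does not apply to partitions, so we compute $\tG_{\mu\setminus s}$ directly. Let $\mu\vdash n+1$ and $s=(j_0,i_0)\in\mu$. The \emph{shadow} of $s$ is the set of cells of $\mu$ weakly northeast of $s$. Let $c_m=(a_m,b_m)$, for $1\leq m\leq k$, be the corners of $\mu$ in the shadow, with $a_1<\cdots<a_k$. Put
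\[
w_m=q^{a_m}t^{b_m}\quad(1\leq m\leq k),\qquad v_m=q^{a_{m-1}}t^{b_m}\quad(2\leq m\leq k).
\]
Expansions of the following kind were derived from the postulates in \cite{GH95,GH98}. The Koszul complex in the proof is similar to the one used for the nested Hilbert scheme in \cite{GKSX}.

\begin{prop}\label{punctured}
With this notation,
\begin{equation}\label{punctured formula}
\tG_{\mu\setminus s}=\sum_{m=1}^k\frac{\prod_{p=2}^k(v_p-w_m)}{\prod_{p\neq m}(w_p-w_m)}\;\tH_{\mu\setminus c_m}.
\end{equation}
\end{prop}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$.

\medskip\noindent
\emph{A family of ideals.} For $2\leq m\leq k$, set
\[
P_m=\prod_{a_{m-1}<j\leq a_m}(\xi_{j_0}-\xi_j),\qquad Q_m=\prod_{b_m<i\leq b_{m-1}}(\eta_{i_0}-\eta_i).
\]
Let $Y\subset A\times\pp^{k-1}$ be defined by the equations $P_mu_m=Q_mu_{m-1}$, where $u_1,\ldots,u_k$ are homogeneous coordinates. In a lexicographic order in which the $\xi_j$ with $j>j_0$ come first, these equations have pairwise coprime leading terms. So they form a regular sequence.

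For a cell $(j,i)$ of the shadow, choose a corner $c_m$ weakly northeast of it, and put
\[
g_{j,i}=u_m\prod_{j<j'\leq a_m}(\xi_{j_0}-\xi_{j'})\prod_{i<i'\leq b_m}(\eta_{i_0}-\eta_{i'}).
\]
The possible values of $m$ are consecutive, so on $Y$ this does not depend on the choice. Let $g=\sum g_{j,i}N_{j,i}$, summed over the shadow. By \eqref{newton}, both $x-\xi_{j_0}$ and $y-\eta_{i_0}$ annihilate $g$ in $R_\mu$. The coefficients of $g$ include all the $u_m$. So $g$ spans a line subbundle $\mL\cong\mO_{\pp^{k-1}}(-1)$ of $R_\mu\otimes\mO_Y$, and $\mL$ is an ideal.

The quotient by $\mL$ is a flat family, which defines a torus equivariant morphism $\phi\colon Y\to\Hilb_n$. Over a point of $A$ with distinct $\xi_j$ and distinct $\eta_i$, it removes the point $(\xi_{j_0},\eta_{i_0})$. Over $0\in A$, the fiber of $Y$ is $\pp^{k-1}$, and $\phi$ restricts to the map $f$ of Theorem~\ref{regular}. Let
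\[
\mE=\phi^*\mP\otimes\mL,\qquad M=H^0(Y,\mE).
\]

\medskip\noindent
\emph{The module $M$ is free.} Resolve $\mO_Y$ by the Koszul complex of its equations. The differentials vanish over $0\in A$. Since $\mE$ is locally free on $Y$, we get
\begin{equation}\label{tor}
\Tor_p^{\cc[A]}(\mE,\cc)=f^*\mP\otimes\mL\otimes{\textstyle\bigwedge^p}\Bigl(\bigoplus_{m=2}^kv_m^{-1}\mL\Bigr),\qquad0\leq p\leq k-1,
\end{equation}
where $v_m^{-1}$ denotes a shift of weight. As a bundle on $\pp^{k-1}$, this is a sum of copies of $f^*\mP(-1-p)$.

By Theorem~\ref{regular}, $H^i(f^*\mP(-1-p))=0$ for $i>p$. We have $f^*\mO(1)\cong\mL^{-1}$, so Theorem~\ref{procesi} gives $(f^*\mP)^\vee\cong f^*\mP(-1)$. By Serre duality, $H^i(f^*\mP(-1-p))$ is dual to $H^{i'}(f^*\mP(-1-p'))$, where $i'=k-1-i$ and $p'=k-1-p$. So the cohomology also vanishes for $i<p$.

The hypercohomology spectral sequence now shows that $R\Gamma(Y,\mE)\otimes^L_{\cc[A]}\cc$ is concentrated in degree $0$. The complex $R\Gamma(Y,\mE)$ is graded and has bounded, finitely generated cohomology. Its minimal free resolution is therefore a single module in degree $0$. Thus $M$ is free, and the characteristic of its fiber at $0$ is the alternating sum of the Euler characteristics of the bundles \eqref{tor}.

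At the $m$th torus fixed point of $\pp^{k-1}$, the line $\mL$ has weight $w_m$ and the cotangent weights are $w_m/w_p$ for $p\neq m$. The fiber of $f^*\mP$ there has characteristic $\tH_{\mu\setminus c_m}$. By the Atiyah--Bott formula, the fiber of $M$ at $0$ has characteristic
\begin{equation}\label{localization}
\sum_{m=1}^kw_m\,\frac{\prod_{p=2}^k(1-w_m/v_p)}{\prod_{p\neq m}(1-w_m/w_p)}\;\tH_{\mu\setminus c_m}.
\end{equation}

\medskip\noindent
\emph{Comparison with $\tG_{\mu\setminus s}$.} Let $A^\circ\subset A$ be the open set where all the $P_m$ are nonzero or all the $Q_m$ are nonzero. Over $A^\circ$, the projection $Y\to A$ is an isomorphism, with inverse
\[
u_m=Q_2\cdots Q_m\,P_{m+1}\cdots P_k.
\]
With these values of $u_m$, the element $g$ trivializes $\mL$ over $A^\circ$. It has weight
\[
\theta=q^{a_k}t^{b_1}=\frac{w_1\cdots w_k}{v_2\cdots v_k}.
\]
The map $\iota$ from the proof of Proposition~\ref{first} sends $\cc^2\setminus\{0\}$ into $A^\circ$. There $\phi\circ\iota=\psi_{\mu\setminus s}$, since the two maps agree when $zz'\neq0$. So Lemma~\ref{rees} applies to $\iota^*M$, after a shift of weight by $\theta^{-1}$. Dividing \eqref{localization} by $\theta$ gives \eqref{punctured formula}.
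\end{proof}

\subsection{The proofs of Theorems~\ref{main}--\ref{covariance}}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
By Propositions~\ref{first} and \ref{thin}, only (G5) for a partition $\mu$ remains. It is enough to treat row reading order. The identity for the reverse order follows from it by conjugation and (G3).

Let $h_j$ be the top row of column $j$ of $\mu$, and let $g_i$ be the last column of row $i$. The cell $s=(j,i)$ has weight $q^jt^{h_j-i}$ in (G5). Fix a corner $(a,b)$, let $\nu=\mu\setminus(a,b)$, and put $w=q^at^b$. By \eqref{punctured formula}, $\tH_\nu$ occurs in $\tG_{\mu\setminus s}$ only if $j\leq a$ and $i\leq b$. Its coefficient is then $L_jR_i$, where
\[
L_j=\prod_{j\leq j'<a}\frac{q^{j'}t^{h_{j'+1}}-w}{q^{j'}t^{h_{j'}}-w},\qquad
R_i=\prod_{i\leq i'<b}\frac{t^{i'}q^{g_{i'+1}}-w}{t^{i'}q^{g_{i'}}-w}.
\]
Indeed, a factor here equals $1$ unless its column or row contains a corner of $\mu$, and the other factors are those of \eqref{punctured formula}. So the coefficient of $\tH_\nu$ on the right of (G5) is
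\[
\Bigl(\sum_{j=0}^aq^jt^{h_j-b}L_j\Bigr)\Bigl(\sum_{i=0}^bt^{b-i}R_i\Bigr).
\]

Both sums telescope. Put $S_j=(q^{j-1}t^{h_j}-w)L_j$ for $j\leq a$, and $S_{a+1}=0$. Then $S_{j+1}=(q^jt^{h_j}-w)L_j$, so $S_{j+1}-S_j=(q-1)q^{j-1}t^{h_j}L_j$. Using $h_a=b$, we obtain
\[
\sum_{j=0}^aq^jt^{h_j-b}L_j=\frac{q^{a+1}-t^{h_0-b}}{q-1}\,L_0
=\prod_{j=0}^{a-1}\frac{t^{h_j-b}-q^{a-j+1}}{t^{h_j-b}-q^{a-j}}.
\]
Similarly, put $S'_i=(q^{g_i}-wt^{1-i})R_i$ for $i\leq b$, and $S'_{b+1}=0$. Then $S'_{i+1}=(q^{g_i}-wt^{-i})R_i$, so $S'_{i+1}-S'_i=(t-1)wt^{-i}R_i$. Using $g_b=a$, we obtain
\[
\sum_{i=0}^bt^{b-i}R_i=\frac{t^{b+1}-q^{g_0-a}}{t-1}\,R_0
=\prod_{i=0}^{b-1}\frac{q^{g_i-a}-t^{b-i+1}}{q^{g_i-a}-t^{b-i}}.
\]
The product of these two expressions is the coefficient $c_{\mu\nu}$ of \eqref{pieri}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{recursion}, Part 2}]
For a diagram $\rho$ with $m$ cells, let $u_k(\rho)=\langle G_\rho,h_{m-k}h_1^k\rangle$. In row reading order, (G5) gives
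\begin{equation}\label{u recursion}
u_{k+1}(\delta)=\sum_{s\in\delta}q^{r(s)}t^{c(s)}\,u_k(\delta\setminus s).
\end{equation}
By \eqref{hooks}, a partition has $u_0=1$ and $u_1=B_\mu$.

Let $\mu$ be $(3,3,1)$ or $(3,3,2)$. Every $\mu\setminus s$ is equivalent either to a partition or to $\mu\setminus(0,0)$. So (G1), (G2), and (G5) determine $G$ on
\[
\rho=(3,3,1)\setminus(0,0)\qquad\text{and}\qquad\delta=(3,3,2)\setminus(0,0).
\]
The family $\tG$ satisfies the same equations, so these values are given by \eqref{punctured formula}. We find that $u_0(\rho)=1$, and that
\[
u_1(\rho)=K(q,t):=1+q+q^2+2t+qt,\qquad
G_\delta=\frac{(1-t)\tH_{(3,3,1)}-(1-q)\tH_{(3,2,2)}}{q-t}.
\]

Next, \eqref{u recursion} applied to $(3,3,1)$ gives
\begin{align*}
u_2(3,3,1)&=B_{(3,3)}+(t+t^2)K(q,t)+(q+q^2)(1+t)B_{(3,2,1)}\\
&=(1+2q+3q^2+2q^3+q^4)+t(2+4q+6q^2+3q^3+q^4)\\
&\qquad+t^2(3+4q+4q^2+q^3)+t^3(2+2q+q^2).
\end{align*}
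Exchanging $q$ and $t$ gives $u_2(3,2,2)$. The formula for $G_\delta$ now yields
\begin{align*}
u_1(\delta)&=1+q+t+q^2+2qt+t^2,\\
u_2(\delta)&=(1+2q+3q^2+3q^3)+t(2+6q+6q^2+2q^3)\\
&\qquad+t^2(3+6q+3q^2)+t^3(3+2q).
\end{align*}

The diagram $\delta$ is a skew shape, so \eqref{u recursion} applies to it. Its cells have the following weights, and their removal leaves the following diagrams, up to equivalence.
\[
\begin{array}{c|ccccccc}
s&(0,2)&(1,2)&(0,1)&(1,1)&(2,1)&(1,0)&(2,0)\\\hline
q^{r(s)}t^{c(s)}&1&q&t&qt&q^2&t^2&qt\\
\delta\setminus s&(3,2,1)&\rho&\rho'&\varepsilon&\rho'&\rho&(3,2,1)
\end{array}
\]
The case $k=0$ gives $u_0(\varepsilon)=1$. The case $k=1$ gives
\begin{align*}
qt\,u_1(\varepsilon)&=u_2(\delta)-(1+qt)B_{(3,2,1)}-(q+t^2)K(q,t)-(t+q^2)K(t,q)\\
&=3q^2t+3qt^2.
\end{align*}
Since $s_{(5,1)}=h_5h_1-h_6$, its coefficient in $G_\varepsilon$ is $u_1(\varepsilon)-u_0(\varepsilon)=3q+3t-1$.
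\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{covariance}}]
By Lemma~\ref{excess} and Proposition~\ref{thin}, it remains to prove equality for a partition $\mu$. By \cite{HHL}, $\cov(\mu)$ is the covariance of $\inv$ and $\maj$ on a uniformly random standard filling. Recall that $\maj$ gives a descent the weight $1+\operatorname{leg}$.

Fix two columns of heights $h\geq h'$, and number the rows from $1$. These columns contribute to $\inv$ one comparison in the bottom row, and one triple in each row $i$ with $2\leq i\leq h'$. The indicator of a triple records the cyclic order of three entries, so it is independent of any descent that involves at most one of them. Its covariance with the descent inside the triple is $-\frac1{12}$, and that descent has weight $h-i+1$. The bottom comparison has covariances $-\frac1{12}$ and $\frac1{12}$ with the lowest descents of the two columns, which have weights $h-1$ and $h'-1$. The total is
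\[
-\frac1{12}\Bigl(h-h'+\sum_{i=2}^{h'}(h-i+1)\Bigr)=-\frac1{12}\sum_{i=1}^{h'}(h-i).
\]
The last sum counts the windows in these two columns that have at least three cells.
\end{proof}

\subsection{Related Questions}

By Lemmas~\ref{excess} and \ref{size of defect}, the recursion (G5) holds for $\tG$ at a skew shape $\delta$ as soon as every $\delta\setminus s$ has excess $0$. This suggests the first question below. The second asks whether Proposition~\ref{ribbon} and the formula of \cite{HHL} have a common generalization.

\begin{question}
Which diagrams, and in particular which skew shapes, have excess $0$?
\end{question}

\begin{question}
Are there explicit statistics on the fillings of an arbitrary skew shape $\delta$ whose generating function is $\tG_\delta$?
\end{question}

\section{Further Applications to Symmetric Functions}\label{applications}

\subsection{A formula for ribbons}

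On a ribbon, the statistic $\inv$ of \cite{Roberts} equals $\rinv$. The next result therefore obtains $\tG_\delta$ from the definition of $\tH_\delta$ by replacing $\maj$ with $\cinv$. At $q=t$, the sum is a unicellular Lascoux--Leclerc--Thibon polynomial.

\begin{prop}\label{ribbon}
If $\delta$ is a ribbon, then
\[
\tG_\delta(X;q,t)=\sum_{T\colon\delta\to\zz_{>0}}q^{\rinv(T)}t^{\cinv(T)}X^T.
\]
In particular, the sum is Schur positive.
\end{prop}

\begin{proof}
Fix a composition $\gamma$, and work in the $S_\gamma$-invariants of $V_\delta$. These are the functions on the fillings of content $\gamma$. Order the fillings lexicographically by their row reading words, and call the first filling at which a nonzero function does not vanish its \emph{leading filling}.

Given $T$, multiply the functions of Lemma~\ref{one row} for the rows of $T$, and extend by zero to the fillings whose rows have other contents. The result lies in $F_{\rinv(T)}$ and has leading filling $T$. By \eqref{marginal}, the functions with $\rinv(T)\leq d$ form a basis of the invariants in $F_d$. So every nonzero invariant in $F_d$ has a leading filling with $\rinv\leq d$. The same argument applies to the columns, read from the top, with the same order on fillings. Hence
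\[
\dim(F_d\cap F'_e)^{S_\gamma}\leq\#\{T\colon\rinv(T)\leq d,\ \cinv(T)\leq e\}.
\]
By \eqref{intersections} and \eqref{marginal}, it follows that
\[
\sum_Tq^{\rinv(T)}t^{\cinv(T)}-\langle\tG_\delta,h_\gamma\rangle=(1-q)(1-t)D(q,t)
\]
for some $D\in\mathbb N[q,t]$. Differentiating gives
\[
D(1,1)=\sum_T\rinv(T)\cinv(T)-\langle F,F'\rangle_\gamma.
\]

Write $\rinv=\sum_J\rinv_J$ and $\cinv=\sum_I\cinv_I$, according to the pair of columns or rows that contains an inversion. In a ribbon, each part in \eqref{parts} has at most two cells, or has three cells with its corner second in reading order. The formula of the proposition holds for these diagrams. In the last case it reads
\[
\tH_{(2,1)}=s_{(3)}+(q+t)s_{(2,1)}+qt\,s_{(1,1,1)}.
\]
So \eqref{parts} gives $\langle F^J,F'^I\rangle_\gamma=\sum_T\rinv_J(T)\cinv_I(T)$. Lemma~\ref{local bound} now says that $D(1,1)\leq0$. Thus $D=0$.
\end{proof}

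\subsection{Hook coefficients}

Macdonald's formula \eqref{hooks} extends to all diagrams. Let $B_\delta=\langle\tG_\delta,h_{n-1}h_1\rangle$, which is a sum of $n$ monomials.

\begin{prop}\label{hook prop}
For every diagram $\delta$ with $n$ cells and $0\leq k<n$,
\[
K_{(n-k,1^k),\delta}(q,t)=e_k[B_\delta-1].
\]
If $\delta$ is a skew shape in row reading order, then $B_\delta=\sum_{s\in\delta}q^{r(s)}t^{c(s)}$.
\end{prop}

\begin{proof}
Let $W\subset V_\delta$ be the space of functions of the cell containing $1$. Choose a basis of $W$ that splits both filtrations. The bidegrees of its elements are the monomials of $B_\delta$.

The functions that are alternating in the entries $1,\ldots,k$ and symmetric in the other entries form $\bigwedge^kW$. Both filtrations are multiplicative, so a wedge of basis elements of total bidegree $(d,e)$ lies in $F_d\cap F'_e$. By \eqref{marginal}, and \eqref{hooks} for single rows, we have $\langle\tG_\delta(X;q,1),e_kh_{n-k}\rangle=e_k[B_\delta(q,1)]$. So the wedges of first degree at most $d$ span $F_d\cap\bigwedge^kW$, and the same holds for $F'$. The wedges therefore split both filtrations, and $\langle\tG_\delta,e_kh_{n-k}\rangle=e_k[B_\delta]$. The first claim follows from $e_kh_{n-k}=s_{(n-k,1^k)}+s_{(n-k+1,1^{k-1})}$ for $1\leq k<n$.

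Now let $\delta$ be a skew shape and $s=(j,i)\in\delta$. Define $f_s\in W$ to be zero outside the cells weakly southeast of $s$. On those cells, let it equal
\[
\prod_{j'<j,\ (j',i)\in\delta}(x_1-\alpha_{j'})\prod_{i'>i,\ (j,i')\in\delta}(y_1-\beta_{i'}).
\]
If $(j',i')\in\delta$ with $j'<j$ and $i'\leq i$, then $(j',i)\in\delta$ by convexity, so the product vanishes at $(j',i')$ anyway. Thus on each row, $f_s$ is a polynomial in $x_1$ of degree at most $r(s)$. Similarly, on each column it is a polynomial in $y_1$ of degree at most $c(s)$. So $f_s\in F_{r(s)}\cap F'_{c(s)}$.

The $f_s$ are triangular in reading order, so they form a basis of $W$. By \eqref{marginal}, the dimension of $F_d\cap W$ is the number of cells with $r(s)\leq d$, and likewise for $F'$. So this basis splits both filtrations, which gives the formula for $B_\delta$.
\end{proof}

\end{document}
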